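\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Hyp}[1]{$(\mathrm{H}_{#1})$}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Sensitivity under optimal moment conditions]{Sensitivity for Smoluchowski equation under optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many moments of the initial measure are needed for the solution $\mu_t^\la$ of Smoluchowski's equation to depend differentiably on a parameter $\la$ of the kernel. The kernel and its $\la$-derivatives are dominated by $\ph(x)\ph(y)$, with $\ph\geq1$ sub-additive. Bailleul proved that $\mu_t^\la$ is $\mcC^1$ in $(t,\la)$, for the total variation norm with weight $\ph$, if $\int\ph^{4+\ep}d\mu_0<\infty$. We prove this under the condition $\int\ph^2d\mu_0<\infty$, on the whole lifetime of the strong solution. If the kernel has at least two dominated derivatives, each derivative of the solution costs only half a moment. More precisely, for kernels of class $\mcC^{\max(k,2)}$, a moment of order $q=\max(2,1+k/2,p+k/2)$ makes the solution $\mcC^k$ at positive times for the weight $\ph^p$. We show that all these exponents are optimal.
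\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{a) Smoluchowski equation.} Aerosols, colloids and soot are made of clusters which grow by merging in pairs. The state of a well mixed system is a measure $\mu_t$ on the set $\RR_+^*=(0,\infty)$ of masses. If clusters of masses $x$ and $y$ merge at rate $K(x,y)$, the observables $(f,\mu_t)=\int f\,d\mu_t$ satisfy
\begin{equation}\label{Smo}
(f,\mu_t)=(f,\mu_0)+\frac12\int_0^t\!\!\int\bigl\{f(x+y)-f(x)-f(y)\bigr\}K(x,y)\,\mu_s(dx)\mu_s(dy)\,ds .
\end{equation}
Following Norris \cite{Norris}, we consider kernels with $K(x,y)\leq\ph(x)\ph(y)$, for a sub-additive function $\ph$. Tails are measured in the Banach spaces of signed measures
$$
\mcM_p=\bigl\{\rho\,;\ \|\rho\|_p:=(\ph^p,|\rho|)<\infty\bigr\},\qquad p\geq0 .
$$
In Norris' theory, the equation is well posed for $\mu_0\in\mcM_2$ for as long as $\|\mu_t\|_2$ stays finite.

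\medskip

\noindent\textbf{b) Sensitivity.} In applications the kernel $K^\la$ contains a parameter $\la\in\RR^d$ which has to be fitted to data, and gradient methods require the \emph{sensitivity} $\sigma_t^\la=\partial_\la\mu_t^\la$. Its existence was established by Bailleul \cite[Theorem 6]{Bailleul}. Assuming that $K^\la$ and $|\partial_\la K^\la|$ are at most $\ph(x)\ph(y)$ and that $\mu_0\in\mcM_{4+\ep}$, he showed that $(t,\la)\mapsto\mu_t^\la\in\mcM_1$ is $\mcC^1$ on an interval $[0,T]$, and that $\sigma^\la$ is the only $\mcM_1$-valued solution of the differentiated equation.

This leaves a gap between the moments needed to solve the equation and those needed to differentiate its solution. We close this gap and find the exact cost of derivatives of every order. Let $\mu_0\in\mcM_q$ with $q\geq2$. Theorem \ref{Main} gives the following, on the whole lifetime of the strong solution.
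\begin{itemize}
\item Under Bailleul's hypotheses on the kernel, $(t,\la)\mapsto\mu_t^\la$ is $\mcC^1$ in $\mcM_{q-1}$. His theorem thus holds with $2$ in place of $4+\ep$.
\item If the $\la$-derivatives of the kernel are dominated up to order $\max(k,2)$, and if $q-k/2\geq1$, then $(t,\la)\mapsto\mu_t^\la$ is $\mcC^k$ in $\mcM_{q-k/2}$ for $t>0$.
\end{itemize}
For smooth families of kernels, two moments therefore give two derivatives in $\mcM_1$, and four moments give six. None of these conditions on $q$ can be weakened (Corollary \ref{Exact}).

\medskip

\noindent\textbf{c) Strategy.} We truncate the kernel and look for bounds on the derivatives which do not depend on the truncation.

\smallskip

\textbf{(i)} The linearized equation is stable in $\mcM_1$ as long as $\mu_t$ is bounded in $\mcM_2$. A measure in $\mcM_q$ always integrates a weight which grows slightly faster than $\ph^q$. Propagating this weight gives uniform integrability, so no moment is lost when the truncation is removed. This proves the first statement.

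\smallskip

\textbf{(ii)} The second statement comes from a cancellation. A cluster $x$ undergoes up to about $\ph(x)$ collisions per unit time, and the $\la$-derivative of a Poisson law of mean $\la\ph$ has total variation of order $\sqrt\ph$, not $\ph$. For the first derivative, we capture this effect by bounding a weighted Fisher information. For higher derivatives, we evaluate the Taylor polynomial of $\la\mapsto\mu_t^\la(dx)$ on a complex circle of radius $r=\ph(x)^{-1/2}$. A complex jump rate $b$ increases total variation at rate $|b|-\operatorname{Re}b$. The bound on the Fisher information makes this quantity of order $r^2\ph(x)=1$.

\medskip

\noindent\textbf{d) Organisation of the article.} Section \ref{SecBounded} introduces the truncated dynamics and a differential inequality for convex functionals of measures. The main theorem is stated and proved in Section \ref{SecUnbounded}, and its optimality in Section \ref{SecOptimal}. Earlier work is discussed in Section \ref{SecComments}. The appendix proves the properties of the norms on polynomials used in step (ii).

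\medskip

\noindent\textbf{Notations.} The function $\ph:\RR_+^*\to[1,\infty)$ is measurable and satisfies $\ph(x+y)\leq\ph(x)+\ph(y)$. Kernels are measurable and symmetric. For a kernel $F$ and measures $\rho,\rho'$ we set
$$
F(\rho,\rho')=\int\{\delta_{x+y}-\delta_x-\delta_y\}\,F(x,y)\,\rho(dx)\rho'(dy).
$$
If $|F(x,y)|\leq\ph(x)\ph(y)$, sub-additivity gives
\begin{equation}\label{Bilinear}
\|F(\rho,\rho')\|_p\leq C_p\|\rho\|_{p+1}\|\rho'\|_{p+1},\qquad p\geq0 .
\end{equation}
The cone of non-negative elements of $\mcM_p$ is $\mcM_p^+$. In integrands we abbreviate
$$
u=\ph(x),\qquad v=\ph(y).
$$

\section{Sensitivity for bounded kernels}\label{SecBounded}

Let $\mcU$ be an open subset of $\RR^d$, and let $\{K^\la\}_{\la\in\mcU}$ be kernels with
\begin{equation}\label{Dom}
0\leq K^\la(x,y)\leq\ph(x)\ph(y).
\end{equation}
For an integer $k\geq1$ we consider the following hypothesis.

\smallskip

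\noindent\Hyp{k} \emph{For all $x,y$, the function $\la\mapsto K^\la(x,y)$ is $\mcC^k$, and $|\partial_\la^\al K^\la(x,y)|\leq C\ph(x)\ph(y)$ for $|\al|\leq k$, with a constant $C$ which is locally uniform in $\la$.}

\subsection{The truncated dynamics}

Given $\mu_0\in\mcM_0^+$ and $N\geq1$, set
$$
K^{\la;N}(x,y)=K^\la(x,y)\mathbf 1_{u\leq N}\mathbf 1_{v\leq N},\qquad \mu_0^N=\mathbf 1_{\ph\leq N}\,\mu_0,\qquad E_N=\{\ph\leq2N\}.
$$

\begin{prop}\label{Truncated}
Assume \Hyp{k}. The equation $\dot\mu_t=\frac12K^{\la;N}(\mu_t,\mu_t)$ in $\mcM_0$ has a unique solution $\mu_t^{\la;N}$ starting from $\mu_0^N$. It is global, non-negative and carried by $E_N$. The map $(t,\la)\mapsto\mu_t^{\la;N}$ is $\mcC^k$ with values in every $\mcM_p$, and its $\la$-derivatives solve the equations obtained by formal differentiation.
\end{prop}

\begin{proof}
For a bounded non-negative kernel and data in $\mcM_0^+$, there is a unique solution in $\mcM_0$, and it is global and non-negative \cite[Proposition 1]{Bailleul}. By sub-additivity, $K^{\la;N}(\mu,\mu)$ is carried by $E_N$, so $\mu_t^{\la;N}$ is too.

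The map $\la\mapsto K^{\la;N}$ is $\mcC^{k-1}$ for the supremum norm, since its derivatives of order $k$ are locally uniformly bounded. This gives existence and continuity of all partial derivatives of order at most $k$ of $(\la,\mu)\mapsto K^{\la;N}(\mu,\mu)$, except for the $(\partial_\la^\al K^{\la;N})(\mu,\mu)$ with $|\al|=k$. These exist and are jointly continuous by dominated convergence. The vector field is thus $\mcC^k$ on $\mcU\times\mcM_0$, and the theorem on smooth dependence for differential equations in Banach spaces applies \cite[Chapter XIV]{Lang}. Finally, all the norms $\|\cdot\|_p$ are equivalent on measures carried by $E_N$.
\end{proof}

\subsection{Evolution of convex functionals}

Let $\Phi:\RR_+^*\times\RR^n\to\RR$ be measurable, with $|\Phi(x,a)|\leq C|a|$. Assume that $\Phi$ is \emph{sublinear} in $a$, that is, convex and positively homogeneous. For a vector measure $\rho\in\mcM_0^n$ with density $a$ with respect to $m\in\mcM_0^+$, put
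$$
\Phi[\rho]=\int\Phi\bigl(x,a(x)\bigr)\,m(dx).
$$
This does not depend on the choice of $m$, and defines a sublinear Lipschitz function of $\rho$. Given $a(\cdot)$, define for $b,c\in\RR^n$
\begin{align*}
\Phi'(x;b)&=\lim_{\ep\downarrow0}\ep^{-1}\bigl\{\Phi(x,a(x)+\ep b)-\Phi(x,a(x))\bigr\},\\
D_{x,y}(c)&=\Phi(x+y,c)+\Phi'(x;-c)+\Phi'(y;-c).
\end{align*}
These are sublinear in $b$ and $c$ respectively, and $\Phi'(x;b)\leq\Phi(x,b)$.

We call a path in $\mcM_0^n$ \emph{absolutely continuous} if it is an indefinite Bochner integral. Such a path is differentiable almost everywhere, and $\Phi[\rho_t]$ is then an absolutely continuous function of $t$.

\begin{lem}\label{Convex}
Let $t$ be a time at which both $\rho_t$ and $\Phi[\rho_t]$ are differentiable. Suppose that $\rho_t=a\,m$ and
$$
\dot\rho_t=\frac12\int\{\delta_{x+y}-\delta_x-\delta_y\}\,c(x,y)\,m(dx)m(dy)+\eta,
$$
with $c\in L^1(m\otimes m;\RR^n)$ and $\eta\in\mcM_0^n$. Then
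$$
\frac{d}{dt}\Phi[\rho_t]\leq\frac12\int D_{x,y}\bigl(c(x,y)\bigr)\,m(dx)m(dy)+\Phi[\eta].
$$
\end{lem}

\begin{proof}
Write $\dot\rho_t=G-l\,m+\eta$, where $G$ is the image of $\frac12c\;m\otimes m$ under addition and $l(x)=\frac12\int\{c(x,y)+c(y,x)\}\,m(dy)$. By sublinearity,
$$
\Phi[\rho_{t+\ep}]\leq\int\Phi\bigl(x,a(x)-\ep l(x)\bigr)\,m(dx)+\ep\Phi[G]+\ep\Phi[\eta]+o(\ep).
$$
By dominated convergence, the derivative is at most $\int\Phi'(x;-l(x))\,m(dx)+\Phi[G]+\Phi[\eta]$. Jensen's inequality for $\Phi'(x;\cdot)$ bounds the first term by $\frac12\int\{\Phi'(x;-c)+\Phi'(y;-c)\}\,dm^{\otimes2}$. Jensen's inequality conditionally on $x+y$ gives $\Phi[G]\leq\frac12\int\Phi(x+y,c)\,dm^{\otimes2}$.
\end{proof}

Take for instance $n=1$ and $\Phi(x,a)=w(x)|a|$, with $w\geq0$ bounded. Suppose that $\dot\rho_t=K(\nu_t,\rho_t)+\eta_t$, with $K\geq0$, $\nu_t\geq0$ and $K\in L^1(|\rho_t|\otimes\nu_t)$. Then $c=2K(x,y)\frac{d\nu_t}{dm}(y)\,a(x)$ is a non-negative multiple of $a(x)$, so $\Phi'(x;-c)=-w(x)|c|$. Hence
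\begin{equation}\label{Kato}
\frac{d}{dt}(w,|\rho_t|)\leq\int\bigl\{w(x+y)-w(x)+w(y)\bigr\}K(x,y)\,|\rho_t|(dx)\nu_t(dy)+(w,|\eta_t|).
\end{equation}

For the truncated dynamics, $m$ can be taken on $E_N$, and $c(x,y)$ vanishes unless $x$, $y$ and $x+y$ all lie in $E_N$. The bound on $\Phi$, or on $w$, is then only needed on $E_N$. We use this without further mention.

\section{From bounded to unbounded kernels}\label{SecUnbounded}

A \emph{solution} on $[0,T]$ is a weakly measurable family of non-negative measures, bounded in $\mcM_1$, which satisfies \eqref{Smo} for all bounded measurable $f$. As in \cite{Norris}, it is called \emph{strong} if $\int_0^T\|\mu_t\|_2\,dt<\infty$. Fix $\mu_0$. Let $\zeta(\la)$ be the supremum of the times $T$ such that the equation with kernel $K^\la$ has a strong solution on $[0,T]$, and set
$$
\Omega=\bigl\{(t,\la)\,;\ \la\in\mcU,\ 0\leq t<\zeta(\la)\bigr\}.
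$$

\begin{thm}[Sensitivity for unbounded kernels]\label{Main}
Assume \eqref{Dom} and \Hyp{1}, and let $\mu_0\in\mcM_q^+$ for some real $q\geq2$. Then $\zeta(\la)\geq1/\|\mu_0\|_2$, and $\Omega$ is open in $[0,\infty)\times\mcU$. The strong solution $\mu_t^\la$ is unique, and is a continuous map from $\Omega$ to $\mcM_q$. Moreover:
\begin{enumerate}
\item The map $(t,\la)\in\Omega\mapsto\mu_t^\la\in\mcM_{q-1}$ is $\mcC^1$. For all bounded measurable $f$, the derivative $\sigma_t^\la=\partial_\la\mu_t^\la$ satisfies
\begin{equation}\label{SensEq}
(f,\sigma_t^\la)=\int_0^t\Bigl(f,\ K^\la(\mu_s^\la,\sigma_s^\la)+\tfrac12(\partial_\la K^\la)(\mu_s^\la,\mu_s^\la)\Bigr)\,ds .
\end{equation}
For $T<\zeta(\la)$, it is the only solution of \eqref{SensEq} on $[0,T]$ with $\int_0^T\|\sigma_t\|_1\,dt<\infty$.
\item Let $k\geq1$ be an integer with $q-k/2\geq1$, and assume \Hyp{\max(k,2)}. Then the map $(t,\la)\mapsto\mu_t^\la\in\mcM_{q-k/2}$ is $\mcC^k$ on $\Omega\cap\{t>0\}$.
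\end{enumerate}
\end{thm}

The proof has three steps. We show that $\mu^{\la;N}$ converges (Section \ref{SubMu}), that its derivatives are bounded uniformly in $N$ (Sections \ref{SubFirst} and \ref{SubHigher}), and that they converge (Section \ref{SubEnd}).

We first record two preliminary facts. The first is that weak solutions of \eqref{Smo} and \eqref{SensEq} are absolutely continuous paths in $\mcM_0$. Indeed they are continuous in $\mcM_0$ by \eqref{Bilinear}. Truncating the kernels then shows that the integrands are almost everywhere limits of continuous $\mcM_0$-valued functions. Having integrable norms, they are Bochner integrable.

The second is a choice of weight. Pick $R_n\geq2^n$ with $\bigl(\ph^q\min(1,\ph/R_n),\mu_0\bigr)\leq2^{-n}$, and set
$$
\omega(w)=1+\sum_{n\geq1}\min(1,w/R_n),\qquad\psi(w)=w^q\omega(w),\qquad w\geq1 .
$$
Then $(\psi(\ph),\mu_0)<\infty$, the function $\omega$ increases to infinity, and $\omega(w)/w$ is non-increasing. Any positive function $\chi$ such that $\chi(w)/w^{q+1}$ is non-increasing, for example $\psi$, satisfies
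\begin{equation}\label{Weight}
\chi(u+v)-\chi(u)\leq2^{q+1}\,\frac vu\,\chi(u)\qquad\text{for }1\leq v\leq u .
\end{equation}

\subsection{Convergence of $\mu_t^{\la;N}$ in $\mcM_q$}\label{SubMu}

\begin{lem}\label{Moments}
A strong solution for a kernel satisfying \eqref{Dom} obeys
$$
(\psi(\ph),\mu_t)\leq(\psi(\ph),\mu_0)\exp\Bigl(2^{q+1}\int_0^t\|\mu_s\|_2\,ds\Bigr).
$$
\end{lem}

\begin{proof}
By dominated convergence, \eqref{Smo} holds whenever $|f|\leq C\ph$. Take $f=\chi(\ph)$, where $\chi(w)=\min(\psi(w),Rw)$ is non-decreasing. When $v\leq u$, the integrand in \eqref{Smo} is at most $2^{q+1}\chi(u)v^2$ by \eqref{Weight}. By symmetry,
$$
(f,\mu_t)\leq(f,\mu_0)+2^{q+1}\int_0^t\|\mu_s\|_2\,(f,\mu_s)\,ds .
$$
Apply Gronwall's lemma and let $R\to\infty$.
\end{proof}

\begin{lem}\label{Stab}
Fix $A,T<\infty$. Consider absolutely continuous paths $\rho$ on intervals $[0,T']\subset[0,T]$, with $\int_0^{T'}\|\rho_t\|_1\,dt<\infty$, which solve
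\begin{equation}\label{Lin}
\dot\rho_t=K(\nu_t,\rho_t)+\eta_t,
\end{equation}
where $K$ satisfies \eqref{Dom}, $\nu_t\geq0$ and $\|\nu_t\|_2\leq A$.
\begin{enumerate}
\item If $\rho_0=0$ and $\eta=0$, then $\rho=0$.
\item Let $\rho^n$ be a sequence of such paths, where $T',K,\nu,\eta$ may depend on $n$. Suppose that $(\ph^p\omega(\ph),|\rho_t^n|)\leq C$ for all $n$ and $t$, with $p\geq1$, and that $\|\rho_0^n\|_0+\int\|\eta_t^n\|_0\,dt\to0$. Then $\sup_t\|\rho_t^n\|_p\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\delta=\|\rho_0\|_0+\int_0^{T'}\|\eta_t\|_0\,dt$. The function $w=\min(\ph,R)$ is sub-additive, so \eqref{Kato} gives
$$
(w,|\rho_t|)\leq R\delta+2A\int_0^t\|\rho_s\|_1\,ds .
$$
For (1), let $R\to\infty$ and apply Gronwall's lemma. In (2) we have $\|\rho_t\|_1\leq(w,|\rho_t|)+C/\omega(R)$, hence $\|\rho_t\|_1\leq e^{2AT}\bigl(R\delta+C/\omega(R)\bigr)$. Letting $n\to\infty$ and then $R\to\infty$ gives convergence in $\mcM_1$. Convergence in $\mcM_p$ follows from $\|\rho_t\|_p\leq R^{p-1}\|\rho_t\|_1+C/\omega(R)$.
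\end{proof}

If $\mu$ and $\mu'$ are solutions for the kernels $K$ and $K'$, then $\rho=\mu-\mu'$ solves \eqref{Lin} with
\begin{equation}\label{Diff}
\nu=\tfrac12(\mu+\mu'),\qquad\eta=\tfrac12(K-K')(\mu',\mu').
\end{equation}
Strong solutions are bounded in $\mcM_2$ by Lemma \ref{Moments}, so they are unique by Lemma \ref{Stab}(1).

Given $T>0$ and a closed ball $V\subset\mcU$, call the pair $(T,V)$ \emph{regular} if, for some $N_0$,
$$
\sup\bigl\{\|\mu_t^{\la;N}\|_2\,;\ t\leq T,\ \la\in V,\ N\geq N_0\bigr\}<\infty .
$$
By Lemma \ref{Moments} we then have, in the same range of $(t,\la,N)$,
\begin{equation}\label{PsiBound}
(\psi(\ph),\mu_t^{\la;N})\leq C .
\end{equation}

\begin{prop}\label{ConvMu}
\begin{enumerate}
\item If $(T,V)$ is regular, then $\mu_t^{\la;N}$ converges in $\mcM_q$ to a strong solution, uniformly on $[0,T]\times V$.
\item If $T<1/\|\mu_0\|_2$, then $(T,V)$ is regular for every $V$.
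\item If $T<\zeta(\la)$, then $(T,V)$ is regular for some ball $V$ centred at $\la$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $N'\geq N\to\infty$, with $\la$ varying arbitrarily in $V$. Apply \eqref{Diff} to $\mu=\mu^{\la;N}$ and $\mu'=\mu^{\la;N'}$. We have $\|\rho_0\|_0\to0$ and $\|\eta_t\|_0\leq3\|\mu'_t\|_1(\ph\mathbf 1_{\ph>N},\mu'_t)\leq C/N$. By \eqref{PsiBound} and Lemma \ref{Stab}(2), the sequence is uniformly Cauchy in $\mcM_q$. One passes to the limit in \eqref{Smo} by \eqref{Bilinear} and dominated convergence.

(2) Since $\ph^2(x+y)-u^2-v^2\leq2uv$, we have $\frac{d}{dt}\|\mu_t^{\la;N}\|_2\leq\|\mu_t^{\la;N}\|_2^2$.

(3) Let $A=1+\sup_{t\leq T}\|\mu_t^\la\|_2$. If the claim fails, there are $\la_n\to\la$ and $N_n\to\infty$ such that the continuous function $t\mapsto\|\mu_t^{\la_n;N_n}\|_2$ reaches $A$ for the first time at some $T_n\leq T$. Apply \eqref{Diff} on $[0,T_n]$ to $\mu=\mu^{\la_n;N_n}$ and $\mu'=\mu^\la$. The $\psi(\ph)$-moments of both are bounded uniformly in $n$, by Lemma \ref{Moments}. As $K^{\la_n;N_n}\to K^\la$ pointwise, dominated convergence gives $\int\|\eta_t\|_0\,dt\to0$. Lemma \ref{Stab}(2) yields $\|\mu_{T_n}^{\la_n;N_n}-\mu_{T_n}^\la\|_2\to0$. This is impossible, since this norm is at least $1$.
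\end{proof}

This proves the assertions of Theorem \ref{Main} which precede (1).

\subsection{Bounds on the first derivative}\label{SubFirst}

Fix a regular pair $(T,V)$. Constants $C$ are from now on independent of $t\leq T$, $\la\in V$, $N\geq N_0$ and of the unit vector $\mathbf e\in\RR^d$. In this section and the next we write $\mu$ for $\mu_t^{\la;N}$, and we set
$$
\sigma^{(j)}=\frac1{j!}\,(\mathbf e\cdot\partial_\la)^j\mu_t^{\la;N},\qquad K_j=\frac1{j!}\,(\mathbf e\cdot\partial_\la)^jK^{\la;N}.
$$
Under \Hyp{k} we have, for $j\leq k$, the bound $|K_j|\leq Cuv$ and the equation
\begin{equation}\label{Hierarchy}
\dot\sigma^{(j)}=\frac12\sum_{l+i+i'=j}K_l\bigl(\sigma^{(i)},\sigma^{(i')}\bigr).
\end{equation}
For $j\geq1$, the measure $\sigma^{(j)}$ vanishes at time $0$.

\begin{prop}\label{First}
Under \Hyp{1} we have $\bigl(\ph^{q-1}\omega(\ph),|\sigma^{(1)}|\bigr)\leq C$.
\end{prop}

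\begin{proof}
The function $\chi(w)=\psi(w)/w$ is non-decreasing, and $\chi(w)\geq w$. Use \eqref{Weight} if $v\leq u$, and $\chi(u+v)\leq\chi(2v)\leq C\chi(v)$ otherwise, to get
$$
\{\chi(u+v)-\chi(u)+\chi(v)\}\,uv\leq C\bigl\{\chi(u)v^2+u\psi(v)\bigr\}\leq C\chi(u)\psi(v).
$$
Also $(\chi(\ph),|K_1(\mu,\mu)|)\leq C(\psi(\ph),\mu)\|\mu\|_1$. So \eqref{Kato} and \eqref{PsiBound} give
$$
\frac{d}{dt}\bigl(\chi(\ph),|\sigma^{(1)}|\bigr)\leq C\bigl(\chi(\ph),|\sigma^{(1)}|\bigr)+C,
$$
and Gronwall's lemma concludes.
\end{proof}

Assume now \Hyp{2}. The positivity of the kernel then implies Glaeser's inequality \cite{Glaeser}
\begin{equation}\label{Glaeser}
K_1^2\leq C\,uv\,K_0 .
\end{equation}
Indeed, for some $\delta>0$ depending only on $V$ and $\mcU$, Taylor's formula gives $0\leq K_0+\ep K_1+C\ep^2uv$ for $|\ep|\leq\delta$. If $K_0=0$ this forces $K_1=0$. Otherwise take $\ep=\pm\delta\sqrt{K_0/(uv)}$. We can thus write $K_1=\ell K_0$, for a symmetric function $\ell$ with $K_0\ell^2\leq Cuv$.

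Similarly, if $\mu_t^{\la;N}(B)=0$, then $\la$ minimizes $\la'\mapsto\mu_t^{\la';N}(B)$, and so $\sigma^{(1)}(B)=0$. Hence $\sigma^{(1)}=S\mu$ for some function $S$.

\begin{prop}[Fisher information]\label{Fisher}
Under \Hyp{2} we have $(\ph S^2,\mu)\leq C$ and $\|\sigma^{(1)}\|_{3/2}\leq C$.
\end{prop}

\begin{proof}
For $L>0$ let $h(s)=\sup_{|\xi|\leq L}(2\xi s-\xi^2)$. This equals $s^2$ for $|s|\leq L$ and $2L|s|-L^2$ otherwise. The derivative $h'$ is $2$-Lipschitz and bounded by $2L$, so
$$
B(s,s'):=h(s+s')-h(s)-h'(s)s'\leq\min\bigl(s'^2,4L|s'|\bigr)\leq4h(s').
$$
Convexity and $h(2s)\leq4h(s)$ give $h(s+\ell)\leq2h(s)+2\ell^2$.

Apply Lemma \ref{Convex} to $\rho=(\mu,\sigma^{(1)})$ and
$$
\Phi\bigl(x,(a_0,a_1)\bigr)=\ph(x)\sup_{|\xi|\leq L}\bigl(2\xi a_1-\xi^2a_0\bigr).
$$
For $a_0>0$ this is $\ph(x)a_0h(a_1/a_0)$, so $\Phi[\rho]=(\ph\,h(S),\mu)=:I_L$. Take $m=\mu$. Then $a=(1,S)$, and by \eqref{Hierarchy} we have $c=K_0\cdot(1,Z)$ with $Z=S(x)+S(y)+\ell(x,y)$. Therefore
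$$
\Phi(x+y,c)\leq(u+v)K_0\,h(Z),\qquad\Phi'(x;-c)=-uK_0\bigl\{h(S(x))+h'(S(x))(Z-S(x))\bigr\},
$$
and similarly at $y$. Adding the three terms gives
\begin{align*}
D_{x,y}(c)&\leq K_0\bigl\{u\,B(S(x),S(y)+\ell)+v\,B(S(y),S(x)+\ell)\bigr\}\\
&\leq8K_0\bigl\{u\,h(S(y))+v\,h(S(x))+(u+v)\ell^2\bigr\}.
\end{align*}
It follows that $\dot I_L\leq8\|\mu\|_2\,(I_L+C\|\mu\|_1)$. Since $I_L$ vanishes at time $0$, it is bounded independently of $L$. Let $L\to\infty$ to get the first bound. The second follows from the Cauchy--Schwarz inequality $\|\sigma^{(1)}\|_{3/2}^2\leq(\ph S^2,\mu)\|\mu\|_2$.
\end{proof}

\subsection{Half a moment for each derivative}\label{SubHigher}

Let $\mcP_k$ be the algebra of real polynomials $a=\sum_{j\leq k}a_jz^j$, with products taken modulo $z^{k+1}$. For $r>0$ define
$$
|a|_r=\inf\Bigl\{\frac1{2\pi}\int_0^{2\pi}|P(re^{i\theta})|\,d\theta\ ;\ P\in\mathbb C[z],\ P\equiv a \bmod z^{k+1}\Bigr\}.
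$$
The following lemma is proved in the appendix. The point of (3) is that no term of first order in $r$ appears on the right.

\begin{lem}\label{Norms}
The function $|\cdot|_r$ is a norm on $\mcP_k$, and the following hold for $a,b\in\mcP_k$.
\begin{enumerate}
\item $\max_j|a_j|r^j\leq|a|_r\leq\sum_j|a_j|r^j$, and $|ab|_r\leq|a|_r\sum_j|b_j|r^j$.
\item If $r'\leq r$, then $|a|_{r'}\leq|a|_r\leq(r/r')^k|a|_{r'}$.
\item If $b_0\geq0$ and $b_1=\kappa b_0$, then
$$
|ab|_r+\lim_{\ep\downarrow0}\frac{|a-\ep ab|_r-|a|_r}{\ep}\leq|a|_r\Bigl(\tfrac12\kappa^2b_0r^2+2\sum_{j\geq2}|b_j|r^j\Bigr).
$$
\end{enumerate}
\end{lem}

\begin{prop}\label{Higher}
Let $k\geq1$ with $q-k/2\geq1$, and assume \Hyp{\max(k,2)}. Then
$$
\bigl(\ph^{q-j/2}\omega(\ph),|\sigma^{(j)}|\bigr)\leq C\qquad\text{for }0\leq j\leq k .
$$
\end{prop}

\begin{proof}
We use induction on $k$. The case $k=1$ is covered by the same argument and uses no induction hypothesis. Set
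$$
W(w,a)=\psi(w)\,|a|_{w^{-1/2}},\qquad\Phi(x,a)=W(\ph(x),a),\qquad a\in\mcP_k .
$$
Both $\psi(w)w^{-1-k/2}$ and $w^{k/2}|a|_{w^{-1/2}}$ are non-decreasing in $w$, the first because $q\geq1+k/2$ and the second by Lemma \ref{Norms}(2). So
\begin{equation}\label{Mono}
w\mapsto W(w,a)/w\quad\text{is non-decreasing,}
\end{equation}
and so is $w\mapsto W(w,a)$.

Consider the $\mcP_k$-valued measure $\rho=\sum_{j\leq k}\sigma^{(j)}z^j$. By Lemma \ref{Norms}(1) it suffices to bound $\Phi[\rho]$, and $\Phi[\rho]\leq(\psi(\ph),\mu_0)$ at time $0$. At a given time let $m=\sum_{j\leq k}|\sigma^{(j)}|$ and $\rho=a\,m$, so that $a_0\geq0$ and $a_1=Sa_0$. By \eqref{Hierarchy}, Lemma \ref{Convex} applies with $\eta=0$ and
$$
c(x,y)=\mathbf K(x,y)\,a(x)\,a(y),\qquad\mathbf K=\sum_{j\leq k}K_jz^j .
$$
As $D_{x,y}(c(x,y))$ is symmetric in $(x,y)$, we only estimate it when $v\leq u$. Put $r=u^{-1/2}\leq1$.

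\smallskip

\noindent\emph{1) Splitting of $c$.} Let $k'=\max(1,k-1)$ and $b=\mathbf K(x,y)\sum_{i\leq k'}a_i(y)z^i\in\mcP_k$. Then $c=c'+c''$, where
$$
c'=a(x)\,b,\qquad c''=\mathbf 1_{k\geq2}\,K_0\,a_0(x)\,a_k(y)\,z^k .
$$
Define
$$
\beta(y)=v\,S(y)^2a_0(y)+\sum_{i\leq k'}\bigl(v+v^{2-i/2}\bigr)|a_i(y)| .
$$
We have $\int\beta\,dm\leq C$. This follows from \eqref{PsiBound} for the term $i=0$, from Proposition \ref{Fisher} for the first term and the term $i=1$, and from the induction hypothesis for $2\leq i\leq k-1$.

The coefficients of $b$ satisfy $b_0=K_0a_0(y)\geq0$ and $b_1=\kappa b_0$, with $\kappa=S(y)+\ell(x,y)$. Moreover $|b_j|\leq Cuv\sum_{i\leq\min(j,k')}|a_i(y)|$. Using \eqref{Glaeser} and $v\geq1$, we obtain
\begin{equation}\label{bBounds}
\sum_j|b_j|\,v^{-j/2}\leq C\,\frac uv\,\beta(y),\qquad\kappa^2b_0+\sum_j|b_j|\leq C\,u\,\beta(y).
\end{equation}

\smallskip

\noindent\emph{2) The term $c'$.} By \eqref{Mono} and Lemma \ref{Norms}(2), $\Phi(x+y,c')\leq W(u+v,c')\leq\psi(u+v)|c'|_r$. Hence
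$$
D_{x,y}(c')\leq\bigl\{\psi(u+v)-\psi(u)\bigr\}|c'|_r+\bigl\{\psi(u)|c'|_r+\Phi'(x;-c')\bigr\}+W(v,c').
$$
We bound the three terms in turn. Since $r\leq v^{-1/2}$, Lemma \ref{Norms}(1), \eqref{Weight} and \eqref{bBounds} bound the first by
$$
C\,\frac vu\,\psi(u)\,|a(x)|_r\,\frac uv\,\beta(y)=C\beta(y)\,\Phi(x,a(x)).
$$
By Lemma \ref{Norms}(3), \eqref{bBounds} and $r^2u=1$, the second is at most
$$
2r^2\Bigl(\kappa^2b_0+\sum_j|b_j|\Bigr)\Phi(x,a(x))\leq C\beta(y)\,\Phi(x,a(x)).
$$
By Lemma \ref{Norms}(1), \eqref{bBounds} and \eqref{Mono}, the third is at most
$$
C\beta(y)\,\frac uv\,W(v,a(x))\leq C\beta(y)\,\Phi(x,a(x)).
$$

\smallskip

\noindent\emph{3) The term $c''$.} Here $k\geq2$, so $u^{1-k/2}\leq1$. Also $v|a_k(y)|\leq\psi(v)v^{-k/2}|a_k(y)|\leq\Phi(y,a(y))$. Therefore
$$
D_{x,y}(c'')\leq3W(2u,c'')\leq C\psi(u)\,u^{-k/2}\,uv\,a_0(x)|a_k(y)|\leq C\psi(u)a_0(x)\,\Phi(y,a(y)).
$$

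\smallskip

Since $D_{x,y}(c)\leq D_{x,y}(c')+D_{x,y}(c'')$, integration gives, for almost every $t$,
$$
\frac{d}{dt}\Phi[\rho]\leq C\Bigl(\int\beta\,dm+(\psi(\ph),\mu)\Bigr)\Phi[\rho]\leq C\,\Phi[\rho].
$$
Gronwall's lemma ends the proof.
\end{proof}

\subsection{Convergence of the derivatives}\label{SubEnd}

We treat both parts of Theorem \ref{Main} at once. Put $k=1$ and $p=q-1$ in case (1), and $p=q-k/2$ in case (2). In both cases $p\geq1$. Write $\sigma^{\al;N}=\partial_\la^\al\mu_t^{\la;N}$. A partial derivative is a fixed linear combination of directional derivatives of the same order. So \eqref{PsiBound} and Propositions \ref{First} and \ref{Higher} give
\begin{equation}\label{Tight}
\bigl(\ph^p\omega(\ph),|\sigma^{\al;N}|\bigr)\leq C\qquad\text{for }|\al|\leq k .
\end{equation}

\begin{prop}\label{ConvSigma}
For $|\al|\leq k$, the sequence $\sigma^{\al;N}$ converges in $\mcM_p$, uniformly on $[0,T]\times V$.
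\end{prop}

\begin{proof}
We use induction on $|\al|$, the case $\al=0$ being Proposition \ref{ConvMu}. Omit $\la$ from the notation. For $|\al|\geq1$,
$$
\dot\sigma^{\al;N}=K^N(\mu^N,\sigma^{\al;N})+F^N,
$$
where $F^N$ is a fixed linear combination of terms $(\partial_\la^\gamma K^N)(\sigma^{\al';N},\sigma^{\al'';N})$ with $|\gamma|\leq|\al|$ and $|\al'|,|\al''|<|\al|$. For $N'\geq N$, the difference $\rho=\sigma^{\al;N'}-\sigma^{\al;N}$ starts from $0$. It solves \eqref{Lin} with $K=K^N$, $\nu=\mu^N$ and
$$
\eta=(K^{N'}-K^N)(\mu^{N'},\sigma^{\al;N'})+K^N(\mu^{N'}-\mu^N,\sigma^{\al;N'})+F^{N'}-F^N .
$$
Expand $F^{N'}-F^N$ by changing one factor at a time. Each term of $\eta$ then contains either a difference of kernels or a difference of derivatives of order less than $|\al|$. A difference of kernels is bounded by $Cuv(\mathbf 1_{u>N}+\mathbf 1_{v>N})$, so by \eqref{Tight} the corresponding term has norm at most $C/\omega(N)$ in $\mcM_0$. The other terms tend to $0$ uniformly in $\mcM_0$, by \eqref{Bilinear}, \eqref{Tight} and the induction hypothesis. Lemma \ref{Stab}(2) shows that the sequence is uniformly Cauchy in $\mcM_p$.
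\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Main}]
By Propositions \ref{Truncated}, \ref{ConvMu} and \ref{ConvSigma}, the $\la$-derivatives of $\mu_t^\la\in\mcM_p$ of order at most $k$ exist and are jointly continuous on $\Omega$.

(1) The measure $\frac12K^\la(\mu_t^\la,\mu_t^\la)$ is continuous in $(t,\la)$ with values in $\mcM_{q-1}$. This follows from \eqref{Bilinear}, from the continuity of $\mu_t^\la$ in $\mcM_q$, and from the local bound $|K^\la-K^{\la'}|\leq C|\la-\la'|uv$. By \eqref{Smo} this measure is the time derivative of $\mu_t^\la$ in $\mcM_{q-1}$, so the map is $\mcC^1$ on $\Omega$. Convergence in $\mcM_1$ allows us to pass to the limit in the equation for $\partial_\la\mu_t^{\la;N}$, which gives \eqref{SensEq}. Uniqueness is Lemma \ref{Stab}(1).

(2) We treat time as one more parameter. Let $0<t_0<T<\zeta(\la_0)$. The family $\tau K^\la$, indexed by $(\tau,\la)\in(0,1)\times\mcU$, satisfies \eqref{Dom} and \Hyp{\max(k,2)}. Its strong solution at time $T$ is $\mu_{\tau T}^\la$. By the first sentence of this proof, applied to that family, this is a $\mcC^k$ function of $(\tau,\la)$ near $(t_0/T,\la_0)$, with values in $\mcM_{q-k/2}$.
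\end{proof}

\section{Optimality of the moment conditions}\label{SecOptimal}

In this section $\mcU=(-1,1)$, and all kernels satisfy \eqref{Dom}. We call a family \emph{smooth} if it satisfies \Hyp{k} for every $k$.

\subsection{The loss of moments}

The losses in Theorem \ref{Main} are unavoidable for each individual initial measure.

\begin{prop}\label{Loss}
Suppose that $\ph$ is bounded on bounded sets. Let $\mu_0\in\mcM_1^+$, $p\geq0$ and $k\geq1$.
\begin{enumerate}
\item If $\mu_0\notin\mcM_{p+1}$, there is a family satisfying \Hyp{1} such that, for every small $t>0$, the map $\la\mapsto\mu_t^\la$ is not $\mcC^1$ in $\mcM_p$ on any neighbourhood of $0$.
\item If $\mu_0\notin\mcM_{p+k/2}$, there is a smooth family such that, for every small $t>0$, the map $\la\mapsto\mu_t^\la$ is not $\mcC^k$ in $\mcM_p$ on any neighbourhood of $0$.
\item If $\mu_0\notin\mcM_{p+1}$, there is a kernel for which $t\mapsto\mu_t$ is not differentiable in $\mcM_p$ at $t=0$.
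\end{enumerate}
In all three cases the solutions are unique and global.
\end{prop}

\begin{proof}
Choose $J=[x_0,2x_0)$ with $\mu_0(J)>0$. The three sets
$$
\bigcup_{n\geq1}\bigl[(3n+i)x_0,(3n+i+1)x_0\bigr),\qquad i=0,1,2,
$$
cover $[3x_0,\infty)$. So the moment assumed to be infinite is infinite on one of them, say $A$. The sets $J$, $A$ and $A+J$ are disjoint. Given a function $0\leq\kappa\leq\ph$, let $K(x,y)=K(y,x)=\kappa(x)$ for $x\in A$ and $y\in J$, and let $K=0$ elsewhere. The clusters created by coagulation are then inert. With $\tau(t)=\int_0^t\mu_s(J)\,ds$, the equation reduces to
$$
\mu_t|_A=e^{-\tau\kappa}\mu_0|_A,\qquad\mu_t|_J=\frac{\dot\tau}{\mu_0(J)}\,\mu_0|_J,\qquad\dot\tau=\mu_0(J)-\int_A(1-e^{-\tau\kappa})\,d\mu_0,
$$
and the rest of $\mu_t$ is obtained by integrating the gain term. The last equation is Lipschitz in $\tau\geq0$. So there is a unique solution, it is global, and $0<\tau(t)\leq t\mu_0(J)$ for $t>0$.

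For (3) take $\kappa=\ph$. Fatou's lemma gives
$$
\liminf_{t\to0}t^{-1}\|\mu_t-\mu_0\|_p\geq\mu_0(J)\int_A\ph^{p+1}d\mu_0=\infty .
$$

For (1) and (2) take $\kappa^\la=g(\la\ph^\gamma)$. In case (1) we choose $\gamma=1$, $g(\xi)=\frac12(1+\sin\xi)$ and put $k=1$. In case (2) we choose $\gamma=\frac12$ and $g(\xi)=\frac14(1+\xi)^2$. These families satisfy the stated hypotheses.

Fix $t>0$ and suppose that $\la\mapsto\mu_t^\la\in\mcM_p$ is $\mcC^k$ near $0$. Take a bounded set $B\subset A$ with $\mu_0(B)>0$. The quantity $\mu_t^\la(B)=\int_Be^{-\tau\kappa^\la}d\mu_0$ is a smooth function of $(\tau,\la)$, whose $\tau$-derivative is negative for small $\la$. By the implicit function theorem, $\tau=\tau^\la(t)$ is $\mcC^k$ in $\la$ near $0$. Differentiating on bounded subsets of $A$, we find
$$
\partial_\la^k\mu_t^\la\big|_{\la=0}=Q(\ph^\gamma)\,\mu_0\quad\text{on }A .
$$
Here $Q$ is a polynomial of degree at most $k$, whose coefficient of degree $k$ is $(e^{-\tau g})^{(k)}(0)$ with $\tau=\tau^0(t)$. This coefficient is $e^{-\tau g(0)}$ times a polynomial in $\tau$ with leading term $(-g'(0)\tau)^k$. It is therefore non-zero for all small $t>0$. Since the derivative belongs to $\mcM_p$, we get $\int_A\ph^{p+k\gamma}d\mu_0<\infty$, a contradiction.
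\end{proof}

\subsection{Failure for a single concentration}

Weakening the norm does not remove the conditions $q\geq2$ and $q\geq1+k/2$. Let $\ph(x)=\max(1,x)$. Below, $n$ ranges over the even positive integers and $j$ over the odd ones. Consider the smooth family
$$
K^\la(\tfrac12,\tfrac12)=\la^2,\qquad K^\la(n,j)=K^\la(j,n)=nj,\qquad K^\la=0\text{ elsewhere},
$$
and the initial measure $\mu_0=\delta_{1/2}+\sum_na_n\delta_n$.

\begin{prop}\label{Single}
In the two cases below, the equation has a unique solution for each $\la$, and this solution is global.
\begin{enumerate}
\item Let $a_n=n^{-3}\log\log(n+2)$, so that $\mu_0\in\mcM_q$ for all $q<2$. For every $t>0$, the function $\la\mapsto\mu_t^\la(\{2\})$ is not H\"older continuous of any order at $0$.
\item Let $a_n=n^{-2-\theta}$, where $\theta>1$ and $2\theta$ is not an integer, so that $\mu_0\in\mcM_q$ for all $q<1+\theta$. For every $t>0$ and every integer $k>2\theta$, the function $\la\mapsto\mu_t^\la(\{2\})$ is not $\mcC^k$ on any neighbourhood of $0$.
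\end{enumerate}
\end{prop}

\begin{proof}
Set
$$
F(U)=\sum_nna_n(1-e^{-nU}),\qquad G(t)=\frac{\la^2t}{2(1+\la^2t)}.
$$
The function $F$ is bounded, increasing and concave, with $F(0)=0$. Split the sum at $n=1/U$. As $U\to0$, this gives $F(U)\asymp U\log\frac1U\log\log\frac1U$ in case (1) and $F(U)\asymp U$ in case (2). In both cases $\int_0dU/F(U)=\infty$.

\smallskip

\noindent\emph{Reduction and uniqueness.} Given a solution, let $c_j=\mu_t(\{j\})$, $M=\sum_jjc_j$ and $U(t)=\int_0^tM\,ds$. The solution is carried by $\frac12$ and the integers, and
\begin{equation}\label{Even}
\mu_t(\{\tfrac12\})=(1+\la^2t)^{-1},\qquad\mu_t(\{n\})=a_ne^{-nU(t)}.
\end{equation}
With $c_j=0$ for $j<0$, the remaining equations are
\begin{equation}\label{Odd}
\dot c_j=\dot G\,\mathbf 1_{j=1}+\sum_nna_ne^{-nU}\bigl\{(j-n)c_{j-n}-jc_j\bigr\},\qquad c_j(0)=0 .
\end{equation}
Sum \eqref{Odd} against $\min(j,R)$, which is legitimate because $M$ is locally bounded. As $R\to\infty$, the difference $\min(j+n,R)-\min(j,R)$ increases to $n$. Monotone convergence gives
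\begin{equation}\label{Mass}
M(t)=G(t)+\int_0^t\sum_nn^2a_ne^{-nU(s)}M(s)\,ds .
\end{equation}
Since $M=\dot U$, this reads
\begin{equation}\label{ODE}
\dot U=G(t)+F(U),\qquad U(0)=0 .
\end{equation}
By concavity $|F(U)-F(U')|\leq F(|U-U'|)$, so Osgood's criterion shows that \eqref{ODE} has exactly one non-negative solution. Then \eqref{Even} and the triangular system \eqref{Odd} determine $\mu_t$.

\smallskip

\noindent\emph{Existence.} For $\la=0$ the constant path is a solution. For $\la\neq0$, let $U$ solve \eqref{ODE}, and define $\mu_t\geq0$ by \eqref{Even} and \eqref{Odd}. Near $0$ we have $U(t)\geq c\,t^2$ and $F'(U)\leq F(U)/U\leq C\log^2(1/U)$. So $F'(U(t))$ is locally integrable in $t$. Summing \eqref{Odd} against $j\mathbf 1_{j\leq R}$ shows that $M_R=\sum_{j\leq R}jc_j$ satisfies $M_R\leq G+\int_0^tF'(U)M_R\,ds$. By Gronwall's lemma $M$ is locally bounded, so it satisfies \eqref{Mass}. The function $\dot U$ solves the same linear integral equation. Hence $M=\dot U$, and $\mu$ is a solution.

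\smallskip

By \eqref{Even}, it remains to study $\la\mapsto U(t)$ for a fixed $t>0$. This function vanishes at $\la=0$, and \eqref{ODE} gives $U\geq c\la^2$ on $[t/2,t]$.

\smallskip

\noindent\emph{Case (1).} Since $\dot U\geq F(U)$, we have $\int_{U(t/2)}^{U(t)}dw/F(w)\geq t/2$ for $\la\neq0$. Suppose that $U(t)\leq C|\la|^\ep$ for small $\la$, with $\ep>0$. Then this integral is at most a constant times
$$
\log\log\log\frac1{c\la^2}-\log\log\log\frac1{C|\la|^\ep},
$$
which tends to $0$ with $\la$. This is a contradiction.

\smallskip

\noindent\emph{Case (2).} Let $l=\lfloor\theta\rfloor$, and let $P$ be the Taylor polynomial of $F$ of degree $l$ at $0$. The Taylor remainder of order $l$ of $1-e^{-\xi}$ has constant sign for $\xi>0$, and its modulus is comparable to $\min(\xi^{l+1},\xi^l)$. Summing over $n$, we see that $F-P$ has constant sign and that $|F-P|(U)\asymp U^\theta$ as $U\to0$.

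Let $\widetilde U$ solve \eqref{ODE} with $P$ in place of $F$. For small $\la$ it is defined on $[0,t]$ and is a smooth function of $\la$. Both $U$ and $\widetilde U$ are $O(\la^2)$ on $[0,t]$. Their difference $\Delta$ solves $\dot\Delta=b(s)\Delta+(F-P)(U)$, with $b$ bounded uniformly in $\la$. So
$$
|\Delta(t)|\asymp\int_0^tU(s)^\theta\,ds\asymp|\la|^{2\theta}.
$$
As $2\theta<k$ is not an integer, Taylor's formula shows that $\Delta(t)$ is not $\mcC^k$ near $\la=0$. Neither is $U(t)$.
\end{proof}

\begin{cor}\label{Exact}
Let $\ph(x)=\max(1,x)$, $q\geq1$, $p\geq0$ and $k\geq1$. The following are equivalent.
\begin{enumerate}
\item For every $\mu_0\in\mcM_q^+$ and every smooth family, there are $T>0$, a neighbourhood $V$ of $0$ and solutions $(\mu_t^\la)_{t\leq T}$, $\la\in V$, such that $\la\in V\mapsto\mu_t^\la\in\mcM_p$ is $\mcC^k$ for all $t\leq T$.
\item $q\geq\max\bigl(2,\ 1+k/2,\ p+k/2\bigr)$.
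\end{enumerate}
For $k=1$ and families which only satisfy \Hyp{1}, the corresponding condition is $q\geq\max(2,p+1)$.
\end{cor}

\begin{proof}
The conditions are sufficient by Theorem \ref{Main}. Proposition \ref{Loss} shows that $q\geq p+k/2$, respectively $q\geq p+1$, is necessary. Proposition \ref{Single}(1) excludes $q<2$. If $2\leq q<1+k/2$, apply Proposition \ref{Single}(2) with $q-1<\theta<k/2$.
\end{proof}

\section{Comments}\label{SecComments}

\subsection{Related works}

For a fixed kernel, existence and uniqueness of strong solutions and the bound $\zeta\geq1/\|\mu_0\|_2$ are due to Norris \cite[Theorem 2.1]{Norris}, for continuous sublinear $\ph$. So is the use of the second moment to control differences of solutions in $\mcM_1$. We reproved these facts in Section \ref{SubMu} because we need them uniformly in $\la$ and $N$.

The closest work is \cite{Bailleul}, on which the particle algorithm of \cite{BMK} relies. We have taken from it the plan of truncating the kernel and passing to the limit in the derivatives. There the limit is obtained from a representation of $\sigma_t^\la$ by dual propagators, which act between spaces with different weights. Here we work on the measures directly.

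Kolokoltsov \cite{Kolokoltsov} studied derivatives with respect to the initial measure, for kernels with an additive bound. Baudelet and Catellier \cite{BC} recently did so for the kernel $x^{-\al}+y^{-\al}$. The Lipschitz estimate in \cite[Proposition 2.1]{Kolokoltsov} and the derivative constructed in \cite{BC} both use a moment of order $p+1$ for a conclusion with a weight of order $p$. Proposition \ref{First} is an estimate of that type. Inequality \eqref{Kato} is what one gets from Kolokoltsov's lemma on the total variation of a path of measures (see \cite[Section 4.2]{Bailleul}), and Lemma \ref{Convex} extends it to convex functionals.

The weight $\omega$ is the usual de la Vall\'ee Poussin device; see \cite{Laurencot} for its use in coagulation. Fisher information is an established tool for the sensitivity analysis of Markov processes, see for instance \cite{AKP}. The norm $|\cdot|_r$ is the quotient norm of the classical Carath\'eodory--Fej\'er problem in the Hardy space $H^1$. To our knowledge, the cost of half a moment per derivative and the thresholds of Corollary \ref{Exact} are new.

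\subsection{The time interval}

Restarting the equation at time $t$ gives $\|\mu_t^\la\|_2\geq1/(\zeta(\la)-t)$. So $\zeta(\la)$, when finite, is the blow-up time of the second moment. In general Theorem \ref{Main} cannot be extended across that time. For $K^\la(x,y)=\la xy$ with $0<\la<1$, $\ph(x)=\max(1,x)$ and $\mu_0=\delta_1$, one has $\zeta(\la)=1/\la$. The global solution has total mass $\min(1,1/(\la t))$, see \cite{NZ}. It is therefore not differentiable in $\mcM_1$ at $t=\zeta(\la)$, either in $t$ or in $\la$.

On the other hand, as in \cite{Norris}, $\zeta$ is infinite if $\ph^2$ is sub-additive or if $K^\la(x,y)\leq\ph(x)+\ph(y)$. In both cases $\frac{d}{dt}\|\mu_t^{\la;N}\|_2\leq2\|\mu_0\|_1\|\mu_t^{\la;N}\|_2$, so every pair $(T,V)$ is regular. For instance, let $\ph(x)=\sqrt{1+x}$ and assume \Hyp{2}. A finite total concentration and a finite mass are then enough for $\mu_t^\la\in\mcM_1$ to be $\mcC^2$ on $(0,\infty)\times\mcU$.

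\section{Appendix on norms of truncated polynomials}

We prove Lemma \ref{Norms}. Write $\langle P\rangle_r=\frac1{2\pi}\int_0^{2\pi}|P(re^{i\theta})|\,d\theta$. All congruences are modulo $z^{k+1}$.

\smallskip

(1) If $P\equiv a$, Cauchy's formula gives $|a_j|r^j\leq\langle P\rangle_r$ for $j\leq k$. So the quotient semi-norm $|\cdot|_r$ satisfies the lower bound, and is a norm. The choice $P=a$ gives the upper bound. The product estimate follows from $Pb\equiv ab$ and $\langle Pb\rangle_r\leq\langle P\rangle_r\sum_j|b_j|r^j$.

\smallskip

(2) Let $s=r'/r<1$ and $P=\sum_jP_jz^j\equiv a$. The Poisson kernel $\pi_s(\theta)=\sum_{j\in\mathbb Z}s^{|j|}e^{ij\theta}$ is non-negative with mean $1$. So convolution with $\pi_s$, or with $e^{ik\theta}\pi_s(\theta)$, is a contraction of $L^1$ of the circle.

The first convolution maps $P(re^{i\theta})$ to $P(r'e^{i\theta})$. Hence $\langle P\rangle_{r'}\leq\langle P\rangle_r$. The second maps $P(r'e^{i\theta})$ to
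$$
\sum_jP_j\,r'^j\,s^{|j-k|}e^{ij\theta}=s^kQ(re^{i\theta}),
$$
where $Q$ is a polynomial with $Q_j=P_j$ for $j\leq k$. Hence $s^k|a|_r\leq\langle P\rangle_{r'}$. Taking the infimum over $P$ gives both inequalities.

\smallskip

(3) For complex $\xi$ let $\Gamma(\xi)=|\xi|-\operatorname{Re}\xi$, and put $\Gamma^*=\sup_{|z|=r}\Gamma(b(z))$. On the circle $|z|=r$ we have
$$
\ep|b|+|1-\ep b|\leq1+\ep\Gamma^*+O(\ep^2),
$$
where the error term depends only on $b$ and $r$. For any $P\equiv a$ it follows that
$$
\ep|ab|_r+|a-\ep ab|_r\leq\ep\langle Pb\rangle_r+\langle P(1-\ep b)\rangle_r\leq\bigl(1+\ep\Gamma^*+O(\ep^2)\bigr)\langle P\rangle_r .
$$
Take the infimum over $P$, subtract $|a|_r$, divide by $\ep$ and let $\ep\downarrow0$. This bounds the left-hand side of (3) by $\Gamma^*|a|_r$.

It remains to estimate $\Gamma^*$. The function $\Gamma$ is sublinear and satisfies $\Gamma(\xi)\leq2|\xi|$. The inequality $|1+\xi|\leq\frac12(1+|1+\xi|^2)$ gives $\Gamma(1+\xi)\leq\frac12|\xi|^2$. So for $|z|=r$,
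$$
\Gamma(b(z))\leq b_0\,\Gamma(1+\kappa z)+2\sum_{j\geq2}|b_j|r^j\leq\tfrac12\kappa^2b_0r^2+2\sum_{j\geq2}|b_j|r^j .
$$
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AKP} G. Arampatzis, M. A. Katsoulakis and Y. Pantazis, \emph{Pathwise sensitivity analysis in transient regimes}, arXiv:1502.05430.

\bibitem{Bailleul} I. F. Bailleul, \emph{Sensitivity for Smoluchowski equation}, arXiv:0809.4640.

\bibitem{BMK} I. F. Bailleul, P. L. W. Man and M. Kraft, \emph{A stochastic algorithm for parametric sensitivity in Smoluchowski's coagulation equation}, SIAM J. Numer. Anal. \textbf{48} (2010), 1064--1086.

\bibitem{BC} S. Baudelet and R. Catellier, \emph{Convergence rate of observables in the Marcus--Lushnikov process toward Smoluchowski with singular homogeneous kernels}, arXiv:2611.18380.

\bibitem{Glaeser} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963), 203--210.

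\bibitem{Kolokoltsov} V. N. Kolokoltsov, \emph{The central limit theorem for the Smoluchovski coagulation model}, arXiv:0708.0329.

\bibitem{Lang} S. Lang, \emph{Real and Functional Analysis}, third edition, Springer, 1993.

\bibitem{Laurencot} Ph. Lauren\c{c}ot, \emph{Weak compactness techniques and coagulation equations}, arXiv:1801.08312.

\bibitem{NZ} R. Normand and L. Zambotti, \emph{Uniqueness of post-gelation solutions of a class of coagulation equations}, arXiv:1002.0702.

\bibitem{Norris} J. R. Norris, \emph{Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent}, Ann. Appl. Probab. \textbf{9} (1999), 78--109.

\end{thebibliography}

\end{document}
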